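\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\G_n}
\newcommand{\FH}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Structure constants for wreath products and Hilbert schemes]
{The Farahat-Higman structure constants of wreath products and the
Constant Conjecture for Hilbert schemes}
\author{Claude}
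\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that the structure constants of the class algebras of
the wreath products $\Gn$ are polynomials in $n$, and that those of
top degree are constant. We give a sharp bound for the degrees of
these polynomials, a finite formula for all of them, and a closed
formula for all those of top degree. The last formula identifies the
class sums in the Farahat-Higman ring with explicit symmetric
functions over $\Z$. It also shows that Wang's conjecture on real
conjugacy classes is false over $\C$ and true over $\R$. Finally we
prove his Constant Conjecture on Hilbert schemes of points for every
smooth connected noncompact quasi-projective surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\G$ be a finite group and $\Gn=\G^n\rtimes S_n$. When the class
sums $K_\la(n)$ of $\Gn$ are indexed by modified types, their
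products take the form
$$K_\la(n)K_\mu(n)=\sum_\nu f_{\la\mu}^\nu(n)K_\nu(n),$$
and only terms of nonnegative {\em defect}
$d=\|\la\|+\|\mu\|-\|\nu\|$ occur. The main theorem of Wang
\cite[Theorem~2.13]{Wa1}, which extends that of Farahat-Higman
\cite{FH}, asserts that $f_{\la\mu}^\nu$ is a polynomial, and that
it is a constant $a_{\la\mu}^\nu$ if $d=0$. These constants define
the Farahat-Higman ring (FH-ring) $\FH_\G$ and its quotients
$\FH_\G(n)$. Wang computed them when $\mu$ is a single cycle or
$\nu=\la\cup\mu$, and obtained a recursion for the others.

The polynomiality was later reproved by Tout \cite{To} with the
method of Ivanov-Kerov \cite{IK}. Ryba \cite{Ry} determined the
integral structure of the algebra which interpolates the class
algebras, by means of Jucys-Murphy elements. For trivial $\G$, all
the $a_{\la\mu}^\nu$ are known from the work of Goulden-Jackson
\cite{GJ} and Macdonald \cite[I.7, Ex.~24--25]{Mac}; see Thibon
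\cite{Th} for a recent study. For trivial $\G$ one also has
$\deg f_{\la\mu}^\nu\le d$, by one of the filtrations of
Do\l\k{e}ga-F\'eray \cite{DF}.

This paper has two aims. The first is to sharpen Wang's theorem and
to make it explicit for every $\G$. The second is to prove its
geometric counterpart, which is the main conjecture of \cite{Wa1}.

\subsection{}
Put $k=\lfloor d/2\rfloor$. We show in Theorem~\ref{th:degree} that
$$\deg f_{\la\mu}^\nu\le k+\kappa\le 2k,$$
where $\kappa$ counts certain parts common to $\la$ and $\mu$, and
we determine the coefficient of $n^{2k}$. Thus $f_{\la\mu}^\nu$ is
constant for $d=1$ as well as for $d=0$. Both bounds are attained,
and the first refines the bound $d$ already for symmetric groups.

We then compute the structure constants. Theorem~\ref{th:all}
expresses all those of a given defect, for all $n$, through finitely
many explicit series. For $d=0$ only three series $A$, $B_c$, $C$
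remain, and Theorem~\ref{th:top} gives every $a_{\la\mu}^\nu$ by a
formula free of cancellations: a product of coefficients of $A$,
times a sum over matchings of the cycles of $\nu$ with nontrivial
cycle-product. The tools are standard ones from the enumeration of
maps, and their sources are given in Sect.~\ref{sec:formula}.

\subsection{}
Two questions of \cite{Wa1} can be settled with this formula. Wang
expected a description of $\FH_\G$ by symmetric functions
\cite[Remark~2.18]{Wa1}. Theorem~\ref{th:symm} gives one over $\Z$.
As an abstract isomorphism it is a graded counterpart of Ryba's
theorem; the new point is a product formula for the images of all
the class sums.

Wang also conjectured that the rings $\C\otimes\FH_\G(n)$ determine
the number of real conjugacy classes of $\G$
\cite[Conjecture~3.18]{Wa1}. We prove in Theorem~\ref{th:iso} that,
over any integral domain of characteristic zero, a complete
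invariant of the family $\{\FH_\G(n)\}_{n\ge1}$ is one symmetric
bilinear form built from the centralizer orders of $\G$. The number
of nontrivial real classes is the signature of this form. So the
conjecture fails over $\C$ and holds over $\R$.

\subsection{}
Let $X$ be a smooth connected quasi-projective complex surface which
is not projective. The Constant Conjecture
\cite[Conjecture~4.8]{Wa1} predicts that the cup product on the
Hilbert scheme $\Xn$ has structure constants independent of $n$ in
the Heisenberg monomial basis. Li-Qin-Wang \cite{LQW} proved it when
$H^*(\overline X)\to H^*(X)$ is onto for some smooth projective
compactification $\overline X$ (the {\em S-property}); see also
\cite{Wa2}. Nieper-Wi\ss kirchen \cite{NW2} described the cup
product when the canonical class is numerically trivial. In
Theorem~\ref{th:hilb} we prove the conjecture with neither
hypothesis. We use no compactification. Instead we add a point far
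away from a given compact set, a device familiar from the theory of
configuration spaces \cite{McD}.

Sect.~\ref{sec:degree} contains the notation and the degree bound,
and Sect.~\ref{sec:formula} the formulas for the structure
constants. Sect.~\ref{sec:ring} applies them to the FH-ring.
Sect.~\ref{sec:hilb}, on Hilbert schemes, can be read independently.
Statements in \cite{Wa1} are numbered as in the arXiv version.

\section{The degrees of the structure constants}
\label{sec:degree}

\subsection{Preliminaries on wreath products}

Let $\G_*$ be the set of conjugacy classes of $\G$, let $c^0$ be the
class of $1$, and put $\G_*^+=\G_*\setminus\{c^0\}$. For $c\in\G_*$
we write $\zeta_c=|\G|/|c|$, and $\bar c$ for the class of the
inverses of the elements of $c$. The set of $c\in\G_*^+$ with
$c=\bar c$ is $\G_*^{re}$. For partitions, $\rho\subset\pi$,
$\pi\cup\rho$ and $\pi-\rho$ refer to the multisets of parts, and
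$\ell(\rho)$ is the number of parts. We write $\rho_c$ for the
partition-valued function on $\G_*$ whose only nonempty value is
$\rho$, taken at $c$.

We picture $x=((g_1,\dots,g_n),\sigma)\in\Gn$ as the set of arrows
$i\to\sigma(i)$ with labels $g_{\sigma(i)}$. An arrow of $xy$ is an
arrow of $y$ followed by one of $x$, the labels being multiplied
from right to left. The product of the labels around a cycle is its
{\em cycle-product}, defined up to conjugacy. We call a cycle
{\em neutral} if its cycle-product is $1$.

The {\em modified type} $\la$ of $x$ is the following
partition-valued function on $\G_*$. For $c\in\G_*^+$, the parts of
$\la(c)$ are the lengths of the cycles with cycle-product in $c$.
The partition $\la(c^0)$ has a part $r$ for each neutral cycle of
length $r+1\ge2$. Put $\|x\|=\|\la\|=\sum_c|\la(c)|$, so that
\begin{equation}\label{eq:length}
\|x\|=n-\#\{\text{neutral cycles of }x\}.
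\end{equation}
Let $\N(x)$ be the set of letters which do not form a neutral
$1$-cycle of $x$. It has $n_\la=\|\la\|+\ell(\la(c^0))$ elements.
The elements of modified type $\la$ form a conjugacy class of $\Gn$
if $n\ge n_\la$, and $K_\la(n)$ denotes their sum; it is $0$ if
$n<n_\la$. By \cite[Lemma~2.8]{Wa1}, the {\em defect} of any pair
satisfies
\begin{equation}\label{eq:subadd}
d(x,y):=\|x\|+\|y\|-\|xy\|\ge0.
\end{equation}

For $n\ge n_\nu$, the number $f_{\la\mu}^\nu(n)$ counts the
factorizations $z=xy$ of a fixed $z\in\Gn$ of modified type $\nu$
into elements of modified types $\la$ and $\mu$. The FH-ring
$\FH_\G$ has a $\Z$-basis $(K_\la)$ with
$K_\la K_\mu=\sum a_{\la\mu}^\nu K_\nu$, summed over
$\|\nu\|=\|\la\|+\|\mu\|$. Its quotient by the span of the $K_\la$
with $n_\la>n$ is $\FH_\G(n)$, the graded ring of the class algebra
of $\Gn$.

\subsection{Hidden letters}

A letter is {\em hidden} for the pair $(x,y)$ if it lies in
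$\N(x)\cup\N(y)$ but not in $\N(xy)$. Let $m(x,y)$ be the number of
hidden letters. Sorting the factorizations of $z$ by their sets of
hidden letters gives
\begin{equation}\label{eq:binom}
f_{\la\mu}^\nu(n)=\sum_{m\ge0}e_m\binom{n-n_\nu}{m},
\end{equation}
where $e_m$ counts those whose hidden letters form a prescribed set
of $m$ letters outside $\N(z)$; compare
\cite[Proposition~2.9]{Wa1}.

A cycle of $x$ is {\em cancelled} if it is neutral, has length at
least $2$, and its inverse is a cycle of $y$. Let $\kappa(x,y)$ be
the number of cancelled cycles. The next lemma is a quantitative
form of \cite[Proposition~2.12]{Wa1}.

\begin{lemma}\label{lem:hidden}
We have $m(x,y)\le \frac12 d(x,y)+\kappa(x,y)$.
\end{lemma}

\begin{proof}
We use induction on $m(x,y)$, the case $m(x,y)=0$ being
(\ref{eq:subadd}). Let $i$ be hidden, and let $i\to j$ be the arrow
of $y$ leaving $i$, with label $h$. Then $x$ has the arrow $j\to i$
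with label $h^{-1}$.

If $j=i$, then $h\ne1$. Replace both labels by $1$. The product and
$\kappa$ are unchanged, $m$ drops by $1$, and $d$ drops by $2$.

If $j\ne i$, let $s$ be the neutral $2$-cycle formed by these two
arrows. As $s^2=1$, the pair $(xs,sy)$ has the same product as
$(x,y)$. Let $x_1$ and $y_1$ be the cycles of $x$ and $y$ through
$i$ and $j$. The element $x_1s$ is obtained from $x_1$ by composing
the two arrows at $i$ and making $i$ a neutral $1$-cycle, and $sy_1$
is obtained from $y_1$ in the same way. The cycle-products and all
other cycles are unchanged. By (\ref{eq:length}), $d$ drops by $2$.

If $x_1=y_1=s$, then $m$ drops by $2$ and $\kappa$ by $1$. Otherwise
$j$ still lies in $\N(xs)\cup\N(sy)$, so $m$ drops by $1$; and
$\kappa$ is unchanged, since $x_1y_1=1$ if and only if
$(x_1s)(sy_1)=1$. In every case $m-\frac12d-\kappa$ is preserved,
and the induction hypothesis applies.
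\end{proof}

\subsection{The degree bound}

\begin{theorem}\label{th:degree}
Let $d=\|\la\|+\|\mu\|-\|\nu\|\ge0$ and $k=\lfloor d/2\rfloor$. Let
$\kappa$ be the greatest length of a partition $\rho$ such that
$\rho\subset\la(c^0)$, $\rho\subset\mu(c^0)$ and $|\rho|\le k$.
\begin{enumerate}
\item We have $\deg f_{\la\mu}^\nu\le k+\kappa\le 2k$. In
particular, $f_{\la\mu}^\nu$ is constant if $d\le1$.
\item The coefficient of $n^{2k}$ in $f_{\la\mu}^\nu(n)$ vanishes
unless $\la=\la_0\cup(1^k)_{c^0}$ and $\mu=\mu_0\cup(1^k)_{c^0}$ for
some $\la_0,\mu_0$. In that case it is the constant
$$\frac{|\G|^k}{2^k\,k!}\,f_{\la_0\mu_0}^\nu .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z=xy$ be counted by $f_{\la\mu}^\nu(n)$, and let $\rho_{c^0}$
be the modified type of the product of its cancelled cycles. Erasing
these from $x$, and their inverses from $y$, leaves a factorization
of $z$ of defect $d-2|\rho|$. Hence $|\rho|\le k$ by
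(\ref{eq:subadd}), and $\kappa(x,y)=\ell(\rho)\le\kappa$. Now (1)
follows from Lemma~\ref{lem:hidden} and (\ref{eq:binom}).

If $m(x,y)=2k$, then $\ell(\rho)\ge k$, so $\rho=(1^k)$ and the
cancelled cycles contain all the hidden letters. On $2k$ given
letters there are $(2k)!\,|\G|^k/(2^kk!)$ products of $k$ disjoint
neutral $2$-cycles. What remains is an arbitrary factorization of
$z$ of modified types $\la_0,\mu_0$, since any such factorization
has defect at most $1$ and therefore no hidden letter. This gives
$e_{2k}$, and (2) follows.
\end{proof}

\begin{example}
For $\la=\mu=\rho_{c^0}$ and $\nu=\emptyset$, the number
$f_{\la\mu}^\nu(n)$ is the size of a conjugacy class, and its degree
is $|\rho|+\ell(\rho)=k+\kappa$. For $\rho=(1^k)$ this is $2k$; in
particular constancy fails for $d=2$. If $|\G|\ge3$, choose
$g,h\in\G$ with $g,h,gh\ne1$. Adding $1$-cycles with these labels to
$(1^k)_{c^0}$, $(1^k)_{c^0}$ and $\emptyset$ respectively gives
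degree $2k$ with $d=2k+1$. We do not claim that $k+\kappa$ is the
exact degree for every triple.
\end{example}

\section{Formulas for the structure constants}
\label{sec:formula}

The two lemmas of this section adapt known methods. The first is the
usual count of $\G$-coverings of a surface; the same structure
underlies the algebras of Lehn-Sorger \cite{LS} and Matsumura
\cite{Mat}. The second combines the trees of \cite{GJ} with the
reduction of a map to its scheme \cite{CMS}; see also \cite{BI}.

\subsection{Factorizations and maps}

A {\em map} is a connected graph with at least one edge, cellularly
embedded in a closed oriented surface. It is {\em bicolored} if each
edge joins a black and a white vertex. Pairs $(\sigma,\tau)$
generating a transitive subgroup of $S_m$ correspond bijectively to
bicolored maps with edges labelled $1,\dots,m$ (cf.
\cite[Ch.~1]{LZ}). The black vertices are the cycles of $\sigma$,
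the white ones are the cycles of $\tau$, and a face with $2r$ sides
is an $r$-cycle of $\sigma\tau$. We call $r$ the {\em length} of the
face.

For an irreducible character $\chi$ of $\G$, put
$\omega_\chi(c)=|c|\chi(c)/\chi(1)$.

\begin{lemma}\label{lem:lift}
Let $z\in\G_m$ have $\ell$ cycles, with cycle-products in
$c_1,\dots,c_\ell$. Let $(\sigma,\tau)$ be a transitive
factorization of its image in $S_m$, whose map has genus $g$. Assign
classes $e_1,\dots,e_q\in\G_*$ to the vertices. The number of
factorizations $z=xy$ over $(\sigma,\tau)$ with cycle-products in
these classes is
\begin{align}
&\frac{\zeta_{c_1}\cdots\zeta_{c_\ell}}{|\G|}\;
\#\Big\{\prod_{h=1}^g[\alpha_h,\beta_h]\prod_{j=1}^q\epsilon_j
\prod_{i=1}^\ell\gamma_i=1\Big\}\label{eq:lift1}\\
&\qquad=\sum_\chi\Big(\frac{|\G|}{\chi(1)}\Big)^{2g-2+\ell}
\prod_{j=1}^q\omega_\chi(e_j)\prod_{i=1}^\ell\overline{\chi(c_i)},
\label{eq:lift2}
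\end{align}
where $\alpha_h,\beta_h\in\G$, $\epsilon_j\in e_j$ and
$\gamma_i\in\bar c_i$. Each such factorization has defect
\begin{equation}\label{eq:defect}
2g-2+\ell+\#\{j\mid e_j\ne c^0\}+\#\{i\mid c_i=c^0\}.
\end{equation}
\end{lemma}

\begin{proof}
Place the letter $i$ at the midpoint of the edge $i$, and draw the
$2m$ arrows $i\to\sigma(i)$, $i\to\tau(i)$ around the vertices. They
form a connected graph $\Theta$ whose complement consists of one
disc for each vertex and one for each face. The oriented boundary of
a vertex disc is a cycle of $\sigma$ or $\tau$. That of a face disc
is a cycle of $\sigma\tau$ traversed backwards.

A pair $(x,y)$ over $(\sigma,\tau)$ is a labelling of the arrows by
$\G$. Taking products along loops at the letter $1$ sends the
labellings $|\G|^{m-1}$-to-one onto $\mathrm{Hom}(\pi_1\Theta,\G)$,
as the labels on a spanning tree are free. Moreover $\Theta$ is a
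deformation retract of the surface punctured once in each disc. By
the standard presentation of its fundamental group, the number of
pairs for which $x$, $y$ and $xy$ have the prescribed classes is
$|\G|^{m-1}$ times the number of solutions in (\ref{eq:lift1}). The
admissible values of $xy$ are the $|\G|^m/\prod_i\zeta_{c_i}$
conjugates of $z$ under $\G^m$, and they occur equally often. This
proves (\ref{eq:lift1}).

The Frobenius formula \cite[Appendix]{LZ} says that the number of
solutions is
$|\G|^{2g-1}\sum_\chi\chi(1)^{2-2g}\prod_j\omega_\chi(e_j)
\prod_i\omega_\chi(\bar c_i)$, which gives (\ref{eq:lift2}).
Finally (\ref{eq:defect}) follows from (\ref{eq:length}) and
Euler's formula $q-m+\ell=2-2g$.
\end{proof}

\subsection{Generating series of maps}

Let $P(t)=\sum_{r\ge0}p_rt^r$ and $\wt P(t)=\sum_{r\ge0}\wt p_rt^r$
have indeterminate coefficients. Give a black (resp. white) vertex
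of degree $r+1$ the weight $p_r$ (resp. $\wt p_r$). Define
$$F_{g,\ell}(P,\wt P)=\sum\frac{t_1^{r_1}\cdots t_\ell^{r_\ell}}
{|\mathrm{Aut}|}\prod(\text{vertex weights}),$$
summed over the bicolored maps of genus $g$ with faces numbered
$1,\dots,\ell$, of lengths $r_1,\dots,r_\ell$. Automorphisms
preserve the orientation, the colors and the numbering. Given a
permutation with numbered cycles of lengths $r_1,\dots,r_\ell$,
there are $r_1\cdots r_\ell$ ways to label the edges of such a map
so that its faces become these cycles, and $\mathrm{Aut}$ permutes
them freely. So the weighted number of transitive factorizations of
genus $g$ of this permutation is
\begin{equation}\label{eq:coeff}
r_1\cdots r_\ell\,[t_1^{r_1}\cdots t_\ell^{r_\ell}]\,F_{g,\ell},
\end{equation}
where the bracket extracts a coefficient.

Let $u(t)$ and $v(t)$ be the power series determined by
\begin{equation}\label{eq:uv}
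u=t\,\wt P(v),\qquad v=t\,P(u),
\end{equation}
and put $u_i=u(t_i)$, $v_i=v(t_i)$. We use the divided differences
$$P[y_1,\dots,y_k]=\sum_{j_1,\dots,j_k\ge0}
p_{k-1+j_1+\dots+j_k}\,y_1^{j_1}\cdots y_k^{j_k};$$
thus $P[y_1,y_2]=(P(y_1)-P(y_2))/(y_1-y_2)$. Set
$$\Delta_{ij}=1-t_it_j\,P[u_i,u_j]\,\wt P[v_i,v_j].$$

A {\em scheme} of type $(g,\ell)$ is a map of genus $g$ with $\ell$
numbered faces, whose vertices have degree at least $3$ and are
colored black or white arbitrarily. By Euler's formula it has at
most $3(2g-2+\ell)$ edges, so there are finitely many. Its weight is
a product over its vertices and edges. A vertex whose corners lie in
the faces $i_1,\dots,i_k$ contributes $P[u_{i_1},\dots,u_{i_k}]$ if
it is black and $\wt P[v_{i_1},\dots,v_{i_k}]$ if it is white. An
edge whose sides lie in the faces $i,j$ contributes
\begin{equation}\label{eq:edges}
\frac{(t_it_j)^{1/2}}{\Delta_{ij}},\qquad
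\frac{t_it_j\wt P[v_i,v_j]}{\Delta_{ij}},\qquad
\frac{t_it_jP[u_i,u_j]}{\Delta_{ij}}
\end{equation}
according as its ends have different colors, are both black, or are
both white.

\begin{lemma}\label{lem:maps}
\begin{enumerate}
\item We have $dF_{0,1}/dt=P(u)\wt P(v)$. Also
$\partial F_{0,1}/\partial p_{r-1}=u^r/r$ and
$\partial F_{0,1}/\partial\wt p_{r-1}=v^r/r$.
\item We have $F_{0,2}=-\log\Delta_{12}$.
\item If $2g-2+\ell>0$, then $F_{g,\ell}$ is the sum of
$\mathrm{weight}(S)/|\mathrm{Aut}\,S|$ over the schemes $S$ of type
$(g,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A branch attached to a black vertex is an edge leading to a white
vertex, which carries a sequence of further branches. By
(\ref{eq:uv}), $u$ and $v$ therefore count the branches attached to
a black and to a white vertex respectively. A plane tree with a
marked edge is counted by $tP(u)\wt P(v)$. A plane tree with a
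marked vertex of degree $r$ is a cyclic arrangement of $r$ branches.
This proves (1).

In any other map, the repeated removal of leaves ends at a
{\em core} without leaves. The map is recovered by inserting a
sequence of branches into each corner of the core. Each side of an
edge lying in the face $i$ accounts for $t_i^{1/2}$. So a black
vertex of the core with corners in the faces $i_1,\dots,i_k$
contributes $P[u_{i_1},\dots,u_{i_k}]$ together with its branches,
and similarly for a white one.

For $(g,\ell)=(0,2)$ the core is a circuit with $k\ge1$ vertices of
each color, oriented by keeping face $1$ on the left. Automorphisms
permute its black vertices freely, and the maps with one of these
vertices marked are counted by $(1-\Delta_{12})^k$. Dividing by $k$
and summing proves (2).

In the remaining cases, erasing the vertices of degree $2$ from the
core leaves a scheme $S$. The core is recovered by replacing each
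edge of $S$ with a path of alternating colors. The sums over these
paths are the geometric series (\ref{eq:edges}). Hence
$\mathrm{weight}(S)$ counts the maps equipped with an isomorphism of
their scheme with $S$. A map with automorphism group $H$ is counted
there $|\mathrm{Aut}\,S|/|H|$ times, which proves (3).
\end{proof}

\subsection{The structure constants of arbitrary defect}

Take variables $a_r$ and $b_{r,c}$, for $r\ge1$ and $c\in\G_*^+$.
Put
$$w^\la=\prod_{r\in\la(c^0)}a_r\prod_{c\in\G_*^+}
\prod_{r\in\la(c)}b_{r,c},$$
where parts are taken with multiplicity, and
\begin{gather*}
M(t)=1+\sum_{r\ge1}a_rt^r,\qquad
b_c(t)=\sum_{r\ge1}b_{r,c}t^{r-1},\\
M_\chi=M+\sum_{c\in\G_*^+}\omega_\chi(c)\,b_c .
\end{gather*}
A tilde denotes the same objects in a second set of variables.

\begin{theorem}\label{th:all}
Let $z\in\Gn$ have modified type $\nu$. Index its cycles, including
those of length $1$, by a set $I$, and let $r_i$ and $c_i$ be their
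lengths and the classes of their cycle-products. Then
$$\sum_{\la,\mu}f_{\la\mu}^\nu(n)\,w^\la\wt w^\mu
=\sum_{\Pi}\prod_{J\in\Pi}\sum_{g\ge0}W_{g,J},$$
where $\Pi$ runs over the set partitions of $I$ and
$$W_{g,J}=\sum_\chi\Big(\frac{|\G|}{\chi(1)}\Big)^{2g-2+|J|}
\prod_{i\in J}r_i\overline{\chi(c_i)}\cdot
\Big[\prod_{i\in J}t_i^{r_i}\Big]F_{g,|J|}(M_\chi,\wt M_\chi).$$
The structure constants of defect $d$ involve only the terms with
$2g+|J|\le d+2$.
\end{theorem}

\begin{proof}
The orbits of the group generated by the images of $x$ and $y$ in
$S_n$ are unions of cycles of $z=xy$. They define $\Pi$, and the
factorization amounts to a transitive factorization on each block.
By (\ref{eq:lift2}), summing over the class assigned to a black
vertex of degree $r$ gives it the weight $[t^{r-1}]M_\chi$, and
likewise for white vertices. So by (\ref{eq:coeff}), $W_{g,J}$
counts the transitive factorizations of genus $g$ on the block $J$.
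The defect is the sum of the defects of the blocks, which are
nonnegative. The last assertion now follows from (\ref{eq:defect}).
\end{proof}

\subsection{The structure constants of the FH-ring}

From now on $u$, $v$ and $\Delta_{12}$ are formed with $P=M$ and
$\wt P=\wt M$. Define
\begin{align*}
A(t)&=\sum_{r\ge0}A_rt^r=M(u)\,\wt M(v),\\
B_c(t)&=\sum_{r\ge1}B_{r,c}t^{r-1}
 =b_c(u)\frac{du}{dt}+\wt b_c(v)\frac{dv}{dt},\\
C(t_1,t_2)&=\sum_{r,s\ge1}C_{r,s}t_1^{r-1}t_2^{s-1}
 =-\frac{\partial^2}{\partial t_1\partial t_2}\log\Delta_{12}.
\end{align*}
The $A_r$, $B_{r,c}$ and $C_{r,s}$ are polynomials with nonnegative
integer coefficients.

\begin{theorem}\label{th:top}
Let $(r_1,c_1),\dots,(r_p,c_p)$ list the parts $r_i$ of the
partitions $\nu(c_i)$, $c_i\in\G_*^+$, with multiplicity. Then
$$\sum_{\|\la\|+\|\mu\|=\|\nu\|}a_{\la\mu}^\nu\,w^\la\wt w^\mu
=\prod_{r\in\nu(c^0)}A_r\cdot\sum_{\mathcal M}\;
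\prod_{\{i,j\}\in\mathcal M}\zeta_{c_i}C_{r_i,r_j}
\prod_{i\text{ unmatched}}B_{r_i,c_i},$$
where $\mathcal M$ runs over the sets of disjoint pairs
$\{i,j\}\subset\{1,\dots,p\}$, $i\ne j$, with $c_j=\bar c_i$.
\end{theorem}

\begin{proof}
Every block must have defect $0$. By (\ref{eq:defect}) it has genus
$0$ and is of one of three kinds.

(a) It is one neutral cycle of $z$, of length $r+1$, and all
vertices are neutral. The number (\ref{eq:lift1}) is $1$. By
(\ref{eq:coeff}) and Lemma~\ref{lem:maps}~(1) the block contributes
$A_r$. Note that $A_0=1$.

(b) It is one $r$-cycle of class $c\ne c^0$, and exactly one vertex
is not neutral. The number (\ref{eq:lift1}) is $1$ if this vertex
has class $c$, and $0$ otherwise. The block contributes
$$r\,[t^r]\sum_{s\ge1}
\Big(b_{s,c}\frac{u^s}s+\wt b_{s,c}\frac{v^s}s\Big)=B_{r,c}.$$

(c) It consists of two cycles of lengths $r,s$ and classes
$c,e\ne c^0$, and all vertices are neutral. The number
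(\ref{eq:lift1}) is $\zeta_c^2|c|/|\G|=\zeta_c$ if $e=\bar c$, and
$0$ otherwise. In the first case the block contributes
$\zeta_cC_{r,s}$, by Lemma~\ref{lem:maps}~(2).
\end{proof}

It will be useful to rewrite the sum over matchings. Put
$$D=\frac12\sum_{c\in\G_*^+}\sum_{r,s\ge1}\zeta_c\,C_{r,s}\,
\frac{\partial^2}{\partial b_{r,c}\,\partial b_{s,\bar c}},$$
with the $C_{r,s}$ treated as scalars. Then
Theorem~\ref{th:top} reads
\begin{equation}\label{eq:wick}
\sum a_{\la\mu}^\nu\,w^\la\wt w^\mu=(e^Dw^\nu)(A,B),
\end{equation}
where the variables of $w^\nu$ are replaced by $A_r$ and $B_{r,c}$
after differentiating.

\begin{example}\label{ex:low}
Omitting the index $c$, we have
\begin{gather*}
A_1=a_1+\wt a_1,\qquad A_2=a_2+3a_1\wt a_1+\wt a_2,\\
C_{1,1}=a_1\wt a_1,\qquad C_{2,1}=2(a_2\wt a_1+a_1\wt a_2),\\
B_1=b_1+\wt b_1,\qquad
B_2=b_2+\wt b_2+2(\wt a_1b_1+a_1\wt b_1),\\
B_3=b_3+\wt b_3+3(\wt a_1b_2+a_1\wt b_2)
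+3(\wt a_2b_1+a_2\wt b_1)+3a_1\wt a_1(b_1+\wt b_1).
\end{gather*}
Theorems~3.3 and 3.4 of \cite{Wa1} are the part of
Theorem~\ref{th:top} which is linear in the second set of variables.
\end{example}

\section{The structure of the Farahat-Higman ring}
\label{sec:ring}

\subsection{Class sums as symmetric functions}

Take commuting variables $x_j$ and $\theta_{j,c}$ of degree $1$, for
$1\le j\le N$ and $c\in\G_*^+$, subject to
$\theta_{j,c}\theta_{j,e}=0$ for all $c,e$. The group $S_N$ permutes
the index $j$. Let $\Lambda_\G$ be the graded inverse limit over $N$
of the rings of invariant polynomials over $\Z$. It depends only on
$|\G_*|$, and it is a graded variant of the ring of weighted
symmetric functions of \cite{Ry}.

Let $\xi(x)=x-a_1x^2+\cdots$ be the compositional inverse of
$xM(x)$. Put
$$\Omega_{ij}=\sum_{c\in\G_*^+}\zeta_c\,\theta_{i,c}\theta_{j,\bar c},
\qquad
S_\xi(x,y)=\frac{\partial^2}{\partial x\,\partial y}
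\log\frac{\xi(x)-\xi(y)}{x-y}.$$
The series $\xi$ and $S_\xi$ have coefficients in
$\Z[a_1,a_2,\dots]$. Define $g_\la\in\Lambda_\G$, homogeneous of
degree $\|\la\|$, as the coefficient of $w^\la$ in
\begin{equation}\label{eq:psi}
\Psi(M,b)=\prod_j\frac{\xi(x_j)}{x_j}
\Big(1+\sum_c\theta_{j,c}\,b_c(\xi(x_j))\,\xi'(x_j)\Big)
\prod_{i<j}\big(1+\Omega_{ij}S_\xi(x_i,x_j)\big).
\end{equation}
For trivial $\G$ these are the functions of
\cite[I.7, Ex.~25]{Mac}. The kernel $S_\xi$ is classical. It also
governs second order freeness \cite{CMSS} and the characteristic
classes of Hilbert schemes computed in \cite{NW1}.

\begin{theorem}\label{th:symm}
The map $K_\la\mapsto g_\la$ is an isomorphism of graded rings
$\FH_\G\to\Lambda_\G$ over $\Z$.
\end{theorem}

\begin{proof}
The coefficients of the $w^\la$ in
$\prod_j(M(x_j)+\sum_c\theta_{j,c}b_c(x_j))$ are the orbit sums of
monomials, so they form a $\Z$-basis of $\Lambda_\G$. The first
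product in (\ref{eq:psi}) arises from this one by the substitution
$M\mapsto\xi/x$, $b_c\mapsto(\xi/x)\,b_c(\xi)\,\xi'$. This is a
graded automorphism of $\Z[a,b]$, since it sends $a_r$ to $-a_r$ and
$b_{r,c}$ to $b_{r,c}$ up to polynomials in variables of smaller
index. So the coefficients $g^\circ_\la$ of the first product form a
$\Z$-basis. Each is homogeneous in the $\theta$'s, and
$g_\la-g^\circ_\la$ has only terms of higher degree in the
$\theta$'s. Hence $(g_\la)$ is a $\Z$-basis.

By (\ref{eq:wick}) it remains to prove
\begin{equation}\label{eq:mult}
\Psi(M,b)\,\Psi(\wt M,\wt b)=(e^D\Psi)(A,B).
\end{equation}
The relations among the $\theta$'s allow us to write
$$\Psi=\prod_j\frac{\xi(x_j)}{x_j}\cdot
\exp\Big(\sum_{j,c}\theta_{j,c}\,b_c(\xi(x_j))\,\xi'(x_j)
+\sum_{i<j}\Omega_{ij}S_\xi(x_i,x_j)\Big).$$
Let $\eta$ be the compositional inverse of $tA(t)$. The exponent is
affine in the $b_{r,c}$, and $\Omega_{ij}=\Omega_{ji}$,
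$\Omega_{ii}=0$. Therefore
$$(e^D\Psi)(A,B)=\Psi(A,B)\exp\Big(\sum_{i<j}\Omega_{ij}\,
C(\eta(x_i),\eta(x_j))\,\eta'(x_i)\eta'(x_j)\Big).$$
So (\ref{eq:mult}) follows from the identities
\begin{gather}
\frac{\eta}x=\frac{\xi}x\cdot\frac{\wt\xi}x,\qquad
B_c(\eta)\,\eta'=b_c(\xi)\,\xi'+\wt b_c(\wt\xi)\,\wt\xi',
\label{eq:id1}\\
S_\eta(x_1,x_2)+C(\eta(x_1),\eta(x_2))\,\eta'(x_1)\eta'(x_2)
=S_\xi(x_1,x_2)+S_{\wt\xi}(x_1,x_2).\label{eq:id2}
\end{gather}
To prove them put $t=\eta(x)$. By (\ref{eq:uv}),
$$x=tM(u)\wt M(v)=uM(u)=v\wt M(v)=uv/t.$$
Thus $u=\xi(x)$ and $v=\wt\xi(x)$, and (\ref{eq:id1}) follows. Next,
$M(u_i)=v_i/t_i$ and $\wt M(v_i)=u_i/t_i$ give
\begin{align*}
&(u_1-u_2)(v_1-v_2)\,\Delta_{12}\\
&\quad=(u_1-u_2)(v_1-v_2)
-t_1t_2\Big(\frac{v_1}{t_1}-\frac{v_2}{t_2}\Big)
\Big(\frac{u_1}{t_1}-\frac{u_2}{t_2}\Big)
=(t_1-t_2)(x_1-x_2).
\end{align*}
Divide by $(x_1-x_2)^2$, take logarithms and apply
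$\partial^2/\partial x_1\partial x_2$. The result is (\ref{eq:id2}).
\end{proof}

The next statement is the integral form of \cite[Theorem~3.10]{Wa1}.

\begin{corollary}
The ring $\FH_\G$ is the tensor product over $\Z$ of the ring of
symmetric functions and the divided power algebra on generators
$p_{r,c}$ of degree $r$, where $r\ge1$ and $c\in\G_*^+$.
\end{corollary}

\begin{proof}
Put $p_{r,c}=\sum_j\theta_{j,c}x_j^{r-1}$. The substitution
$b_c\mapsto Mb_c$ shows as above that the coefficients of
$\prod_jM(x_j)\cdot\exp(\sum b_{r,c}p_{r,c})$ form a $\Z$-basis of
$\Lambda_\G$. They are the products of a monomial symmetric function
in the $x_j$ with divided powers of the $p_{r,c}$.
\end{proof}

\subsection{The isomorphism problem and real conjugacy classes}

Although $\FH_\G$ depends only on $|\G_*|$, its quotients
$\FH_\G(n)$ retain more. Consider the nonsingular symmetric matrix
$$Z_\G=(\zeta_c\,\delta_{e,\bar c})_{c,e\in\G_*^+}.$$
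The part of $\FH_\G(3)$ of degree $1$ is $\Z T\oplus V$, where
$T=K_{(1)_{c^0}}$ and $V$ has the basis $y_c=K_{(1)_c}$,
$c\in\G_*^+$. Put
$\Omega=\sum_c\zeta_cy_cy_{\bar c}\in\mathrm{Sym}^2V$.

\begin{lemma}\label{lem:cubic}
Over a field of characteristic zero, the homogeneous cubic relations
among $T$ and the $y_c$ in $\FH_\G(3)$ are the scalar multiples of
$T(T^2-2\Omega)$.
\end{lemma}

\begin{proof}
The part of degree $3$ has a basis formed by the $K_{(3)_c}$, the
$K_{(2)_c\cup(1)_e}$, and the classes with three $1$-cycles. The
cubic monomials in the $y_c$ are positive multiples of the distinct
classes of the last kind. Theorem~\ref{th:top} and
Example~\ref{ex:low} give, in $\FH_\G(3)$,
\begin{gather*}
T^2=3K_{(2)_{c^0}}+\tfrac12\Omega,\qquad
Ty_c=2K_{(2)_c}+K_{(1)_{c^0}\cup(1)_c},\\
K_{(2)_{c^0}}\,y_c=3K_{(3)_c},\qquad
K_{(2)_{c^0}}\,T=2\sum_c\zeta_cK_{(2)_c\cup(1)_{\bar c}},\\
Ty_cy_e=2K_{(2)_c\cup(1)_e}+2K_{(2)_e\cup(1)_c}.
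\end{gather*}
In particular $T^2y_c=9K_{(3)_c}+\frac12\Omega y_c$. So the cubic
monomials other than $T^3$ are linearly independent. Finally
$T\Omega=2K_{(2)_{c^0}}T$, whence $T^3=2T\Omega$.
\end{proof}

\begin{theorem}\label{th:iso}
Let $\G$ and $G$ be finite groups, and let $\Bbbk$ be an integral
domain of characteristic zero. The following are equivalent.
\begin{enumerate}
\item $Z_\G=LZ_GL^{\mathsf T}$ for an invertible matrix $L$ over
$\Bbbk$.
\item $\Bbbk\otimes\FH_\G(n)\cong\Bbbk\otimes\FH_G(n)$ as graded
$\Bbbk$-algebras for every $n$.
\item $\Bbbk\otimes\FH_\G(3)\cong\Bbbk\otimes\FH_G(3)$ as
$\Bbbk$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By (\ref{eq:wick}), the graded dual of
$\Bbbk\otimes\FH_\G$ is $\Bbbk[a,b]$ with the coproduct
$\varphi\mapsto(e^D\varphi)(A,B)$. Consider the substitution
$b_{r,c}\mapsto\sum_{e\in G_*^+}L_{ce}b_{r,e}$, which fixes the
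$a_r$. Applied to both sets of variables, it fixes $A$ and $C$ and
acts on the $B_{r,c}$ by the same matrix. By (1) and the chain rule
it intertwines the operators $D$ of the two groups. So it is an
isomorphism of coalgebras. It preserves the gradings by $\|\nu\|$
and by $n_\nu$, and its transpose yields (2). Clearly (2) implies
(3).

Assume (3). The rank of $\FH_\G(3)$ increases strictly with
$|\G_*|$, so $|\G_*|=|G_*|$. If this number is at most $2$, the
groups are isomorphic. Suppose it is at least $3$.

Write $E=\Bbbk\otimes\FH_\G(3)=E_0\oplus\dots\oplus E_3$, and use
primes for $G$. The nilradical of $E$ is
$\mathfrak n=E_1\oplus E_2\oplus E_3$. No nonzero element of $E_1$
annihilates $E_1^2$, since the cubic relations have rank one. Hence
$E_2\oplus E_3$ is the annihilator of $\mathfrak n^2$ in
$\mathfrak n$. The given isomorphism therefore induces a linear
isomorphism $\phi:E_1\to E_1'$ which preserves cubic relations.

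Over the fraction field of $\Bbbk$, the quadric $T^2-2\Omega$ has
rank $|\G_*|\ge3$, so it is irreducible. By Lemma~\ref{lem:cubic}
and unique factorization, $\phi(T)=\varepsilon T'$, and
$\phi(T^2-2\Omega)$ is proportional to $T'^2-2\Omega'$. Here
$\varepsilon$ is a unit of $\Bbbk$, as $T$ and $T'$ belong to bases.
Over the fraction field, $V$ is spanned by the derivatives of
$T^2-2\Omega$ along the linear forms which vanish on $T$. Therefore
$\phi(\Bbbk\otimes V)=\Bbbk\otimes V'$. Comparing terms, we find
$\phi(\Omega)=\varepsilon^2\Omega'$. So the restriction of
$\varepsilon^{-1}\phi$ to $\Bbbk\otimes V$ carries $\Omega$ to
$\Omega'$, which is (1).
\end{proof}

\begin{corollary}\label{cor:real}
The algebras $\C\otimes\FH_\G(n)$ and $\C\otimes\FH_G(n)$ are
isomorphic for all $n$ if and only if $|\G_*|=|G_*|$. The algebras
$\R\otimes\FH_\G(n)$ and $\R\otimes\FH_G(n)$ are isomorphic for all
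$n$ if and only if $|\G_*|=|G_*|$ and $|\G_*^{re}|=|G_*^{re}|$.
\end{corollary}

\begin{proof}
The form $Z_\G$ is the orthogonal sum of a positive line for each
$c\in\G_*^{re}$ and a real hyperbolic plane for each pair
$c\ne\bar c$. So its rank is $|\G_*|-1$ and its signature is
$|\G_*^{re}|$.
\end{proof}

\begin{example}
The cyclic group of order $5$ and the quaternion group both have
five classes, with $|\G_*^{re}|=0$ and $4$ respectively. So
Conjecture~3.18 of \cite{Wa1} fails, even for subgroups of
$SL_2(\C)$.

The binary dihedral group of order $24$ and the binary icosahedral
group have nine classes, all real. Their algebras, which are
isomorphic over $\C$ by \cite[Corollary~3.20]{Wa1}, are thus
isomorphic over $\R$. For $n=3$ they are not isomorphic over $\Q$.
Indeed the determinants of $Z_\G$ are $24\cdot12^5\cdot4^2$ and
$120\cdot10^4\cdot6^2\cdot4$, that is, $2$ and $30$ modulo squares.
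\end{example}

\section{The cohomology rings of Hilbert schemes}
\label{sec:hilb}

\subsection{The Heisenberg monomial basis}

Let $X$ be a smooth connected quasi-projective complex surface. We
use the classical topology and rational coefficients. For $r\ge1$
and $m\ge0$ consider
$$Q_X^{m,r}=\{(\xi,x,\eta)\in X^{[m+r]}\times X\times X^{[m]}\mid
\xi\supset\eta,\ \mathrm{Supp}(I_\eta/I_\xi)=\{x\}\},$$
with projections $p_1,p_2,p_3$. It has dimension $2m+r+1$, and $p_1$
is proper. The creation operator attached to $\alpha\in H^*(X)$ is
\begin{equation}\label{eq:creation}
\fa_{-r}(\alpha)\,w=\mathrm{PD}^{-1}\,p_{1*}
\big((p_2^*\alpha\cup p_3^*w)\cap[Q_X^{m,r}]\big).
\end{equation}
Here $[Q_X^{m,r}]$ is the Borel-Moore class of the part of top
dimension, and $\mathrm{PD}$ is Poincar\'e duality. Other sign
conventions do not affect Theorem~\ref{th:hilb}.

Fix an ordered homogeneous basis $S$ of $H^*(X)$ containing $1_X$.
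Let $\mu$ be a partition-valued function on $S$ whose values at the
odd classes have distinct parts, and put
$n_\mu=\|\mu\|+\ell(\mu(1_X))$. For $n\ge n_\mu$ set
$$\fh_\mu(n)=\frac{\fa_{-1}(1_X)^{n-n_\mu}}{(n-n_\mu)!}
\prod_{r\in\mu(1_X)}\fa_{-r-1}(1_X)
\prod_{\alpha\ne1_X}\prod_{r\in\mu(\alpha)}\fa_{-r}(\alpha)\,
|0\rangle,$$
with the factors in a fixed order and
$|0\rangle=1\in H^0(X^{[0]})$. Put $\fh_\mu(n)=0$ for $n<n_\mu$. By
the theorem of Nakajima and Grojnowski \cite{Na, Gro} (see also
\cite{NW2} for nonprojective $X$), the $\fh_\mu(n)$ with
$n_\mu\le n$ form a basis of $H^*(\Xn)$.

\subsection{Adding a point}

Let $\mathbb B\subset X$ be a small open coordinate ball and
$U=X\setminus\overline{\mathbb B}$. The subschemes supported in $U$
form an open set $U^{[m]}\subset X^{[m]}$, and (\ref{eq:creation})
defines operators on $\bigoplus_mH^*(U^{[m]})$ as well. We have open
embeddings
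$$j:U^{[m]}\to X^{[m]},\qquad
\iota:U^{[m]}\times\mathbb B\to X^{[m+1]},\quad
(\xi,y)\mapsto\xi\cup\{y\}.$$
Since $\mathbb B$ is contractible, we regard $\iota^*$ as a ring
homomorphism $H^*(X^{[m+1]})\to H^*(U^{[m]})$. We also put
$\iota^*|0\rangle=0$. Let $\alpha_0\in\Q$ be the component of
$\alpha$ in $H^0(X)$.

\begin{lemma}\label{lem:point}
We have $j^*\fa_{-r}(\alpha)=\fa_{-r}(\alpha|_U)\,j^*$ and
$$\iota^*\fa_{-r}(\alpha)=\fa_{-r}(\alpha|_U)\,\iota^*
+\delta_{r,1}\,\alpha_0\,j^*.$$
Consequently $\iota^*\fh_\mu(n+1)=j^*\fh_\mu(n)$ for all $\mu$ and
$n$.
\end{lemma}

\begin{proof}
Proper push-forward, cap products, fundamental classes and
Poincar\'e duality all commute with restriction to open sets. The
preimage of $U^{[m+r]}$ under $p_1$ is $Q_U^{m,r}$, which gives the
first formula.

Now let $(\xi\cup\{y\},x,\eta)\in Q_X^{m,r}$ lie over
$\iota(U^{[m+r-1]}\times\mathbb B)$. Either $x\in U$ or
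$x=y\in\mathbb B$, and this divides the preimage into two disjoint
open pieces.

On the first piece, $\eta=\eta_0\cup\{y\}$ with
$(\xi,x,\eta_0)\in Q_U^{m-1,r}$. So this piece is
$Q_U^{m-1,r}\times\mathbb B$ (empty if $m=0$), and $p_1$ and $p_3$
factor through $\iota$ by maps which are the identity on
$\mathbb B$. Its contribution to $\iota^*\fa_{-r}(\alpha)w$ is
$\fa_{-r}(\alpha|_U)\,\iota^*w$.

The second piece is empty unless $r=1$, because $\xi\cup\{y\}$ has
length one at $y$. For $r=1$ we have $\eta=\xi$, and $p_1$
identifies the piece with $U^{[m]}\times\mathbb B$. Its contribution
is the exterior product of $\alpha|_{\mathbb B}=\alpha_0$ and
$j^*w$. This proves the second formula.

Finally, move $\iota^*$ to the right through the factors of
$\fh_\mu(n+1)$. An extra term arises only at the $n+1-n_\mu$ factors
$\fa_{-1}(1_X)$. If $n\ge n_\mu$, each of these terms equals
$j^*\fh_\mu(n)/(n+1-n_\mu)$. If $n<n_\mu$, both sides vanish.
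\end{proof}

\subsection{Proof of the Constant Conjecture}

\begin{theorem}\label{th:hilb}
Let $X$ be a smooth connected quasi-projective complex surface which
is not projective. There are rational numbers $c_{\la\mu}^\nu$,
independent of $n$, such that for all $n$
$$\fh_\la(n)\cup\fh_\mu(n)=\sum_\nu c_{\la\mu}^\nu\,\fh_\nu(n).$$
\end{theorem}

\begin{proof}
For $n\ge n_\nu$ let $c_{\la\mu}^\nu(n)$ be the coefficient of
$\fh_\nu(n)$ in $\fh_\la(n)\cup\fh_\mu(n)$. We must show that
$c_{\la\mu}^\nu(n+1)=c_{\la\mu}^\nu(n)$.

Fix $n$. The homology of the variety $\Xn$ is finite dimensional, so
it is spanned by cycles lying in one compact set $Y\subset\Xn$. The
universal subscheme is proper over $\Xn$, so the union of the
supports of the members of $Y$ is compact. Since $X$ is not compact,
we can choose $\mathbb B$ with closure disjoint from this union.
Then $Y\subset U^{[n]}$. Hence $H_*(U^{[n]})\to H_*(\Xn)$ is
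surjective, and $j^*$ is injective on $H^*(\Xn)$.

Apply the ring homomorphism $\iota^*$ to the expansion of
$\fh_\la(n+1)\cup\fh_\mu(n+1)$. By Lemma~\ref{lem:point},
$$j^*\big(\fh_\la(n)\cup\fh_\mu(n)\big)
=j^*\sum_{n_\nu\le n}c_{\la\mu}^\nu(n+1)\,\fh_\nu(n).$$
The injectivity of $j^*$ completes the proof.
\end{proof}

\begin{corollary}
For every $X$ as in Theorem~\ref{th:hilb}, the $c_{\la\mu}^\nu$ are
the structure constants of a graded-commutative ring $\FH_X$ with
basis $(\fh_\mu)$. For each $n$, the ring $H^*(\Xn)$ is the quotient
of $\FH_X$ by the span of the $\fh_\mu$ with $n_\mu>n$.
\end{corollary}

\begin{proof}
Every factor of $\fh_\mu(n)$ other than $\fa_{-1}(1_X)$ raises the
cohomological degree, so there are finitely many $\mu$ in each
degree. By the theorem, $\fh_\mu(n+1)\mapsto\fh_\mu(n)$ is a
surjective ring homomorphism. Take the graded inverse limit.
\end{proof}

\begin{remark}
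The S-property forces the Hodge structure on each $H^i(X)$ to be
pure of weight $i$. So it fails for $\C^*\times\C^*$, and for the
complement of any smooth curve of positive genus in a
simply-connected projective surface. Theorem~\ref{th:hilb} covers
these surfaces whatever their canonical class. Unlike
Theorem~\ref{th:top}, it does not give the values of the constants.
\end{remark}

\end{document}
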